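\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inj}{\operatorname{inj}}

\begin{document}

\title[The sharp inscribed radius estimate]{A maximum principle proof of the sharp inscribed radius estimate for mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brendle's sharp bounds for the inscribed radius and the outer radius of a mean convex hypersurface moving by mean curvature in a Riemannian manifold. Both bounds are deduced from the Huisken--Sinestrari convexity estimate by one application of the weak maximum principle to a smooth two-point function. We include a brief proof of the convexity estimate as well. No iteration, blow-up argument, or prior noncollapsing estimate is used.
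\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the estimates in \cite{Brendle2}. Let $F: M \times [0,T) \to N$, $T<\infty$, be a mean curvature flow of closed embedded hypersurfaces $M_t$ in a Riemannian manifold of dimension $n+1$. We write $\partial_t F = -H\nu$, and we assume that $H>0$. As is implicit in \cite{Brendle2}, we take $N$ to have bounded geometry: the injectivity radius is positive, and the curvature tensor and its derivatives are bounded. These bounds are needed only near the region swept out by the flow.

For $x,y \in M$ with $0 < d(F(x,t),F(y,t)) \leq \frac12 \inj(N)$, we put
\begin{equation} \label{def}
v = \exp_{F(x,t)}^{-1} F(y,t), \quad d = |v|, \quad w = -\langle v,\nu(x,t) \rangle, \quad k = \frac{2w}{d^2}.
\end{equation}
The function $\mu(x,t) = \sup_y k(x,y,t)$ plays the role of the reciprocal of the inscribed radius.

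\begin{theorem}[S.~Brendle \cite{Brendle2}] \label{inner}
For every $\delta>0$, we have
\[\mu \leq (1+\delta) \, H + C(N,M_0,\delta,T)\]
on $M \times [0,T)$.
\end{theorem}

The outer radius is measured in the same way by the function $\rho(x,t) = \max \{\sup_y (-k(x,y,t)),0\}$.

\begin{theorem}[S.~Brendle \cite{Brendle2}] \label{outer}
For every $\delta>0$, we have
\[\rho \leq \delta \, H + C(N,M_0,\delta,T)\]
on $M \times [0,T)$.
\end{theorem}

In Euclidean space, a bound for $\mu/H$ follows from work of White \cite{White} and Sheng and Wang \cite{Sheng-Wang}. Andrews \cite{Andrews} obtained it from a two-point maximum principle. Brendle \cite{Brendle1}, \cite{Brendle2} found the sharp constants. His proof starts from the convexity estimate of Huisken and Sinestrari \cite{Huisken-Sinestrari}. It uses two distributional inequalities for each of $\mu$ and $\rho$, followed by $L^p$ estimates and Stampacchia iteration; see also Langford \cite{Langford}. Haslhofer and Kleiner \cite{Haslhofer-Kleiner2} gave a blow-up proof, which Haslhofer and Hershkovits \cite{Haslhofer-Hershkovits} carried over to Riemannian manifolds. That argument is brief, but it rests on a non-sharp noncollapsing estimate, on the regularity and compactness theory of \cite{Haslhofer-Kleiner1}, and on the classification of asymptotic shrinkers.

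We show that the sharp estimates follow from the two-point computation that is already needed for the non-sharp one. This computation contains a favorable gradient term, found in \cite{Brendle1}, which vanishes when the chord $v$ is normal to the hypersurface. To improve the ratio $k/H$ at small scales, one introduces a small power of a length. The usual choice $1/H$ creates a reaction term of the wrong sign, and the gradient term cannot absorb it at a normal chord. We use instead the length
\[\ell = w + \frac{1}{k} = \frac{k d^2}{2} + \frac{1}{k}.\]
It lies between $1/k$ and $3/k$. However, for fixed $d$ it is an \emph{increasing} function of $k$ when the chord is nearly normal. The reaction term therefore has the right sign where the gradient term is of no help.

This choice of weight is the new ingredient. The computation in Section \ref{chord} is a perturbation of those in \cite{Andrews}, \cite{Brendle1}, \cite{Brendle2}. Brendle and Naff \cite{Brendle-Naff} used the same gradient term to absorb a cutoff function, and Andrews and Bryan \cite{Andrews-Bryan} used a scale-dependent two-point comparison for curves.

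The proof occupies Sections \ref{chord}--\ref{proofs}. Like Brendle's, it uses the convexity estimate. Since \cite{Huisken-Sinestrari} is written for Euclidean space, we prove the Riemannian version in Section \ref{convex}. The paper thus relies only on the standard structure and evolution equations.

\section{Evolution of a chord under mean curvature flow} \label{chord}

In this section and the next, $\nu$ may be \emph{either} of the two unit normal fields. We define $w$ and $k$ by \eqref{def}, we denote by $A = \bar\nabla \nu$ the shape operator and by $\lambda_1 \leq \hdots \leq \lambda_n$ its eigenvalues, and we put $H = |\tr A|$. By \cite[Section 3]{Huisken2} and the Codazzi equations,
\begin{equation} \label{standard}
\begin{aligned}
(\partial_t - \Delta) \nu &= |A|^2 \, \nu + O(1), \\
(\partial_t - \Delta) H &= (|A|^2 + O(1)) \, H, \\
(\partial_t - \Delta) A &= |A|^2 \, A + O(|A|+1).
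\end{aligned}
\end{equation}
The maximum principle gives a positive lower bound for $H$. The tensor $S = A/H$ then satisfies
\begin{equation} \label{S}
(\partial_t - \Delta) S = 2 \, \nabla_{\nabla \log H} S + O(|S|+1),
\end{equation}
so the maximum principle bounds $|S|^2$ too. Thus
\begin{equation} \label{rough}
H \geq h, \qquad |A| \leq \Lambda H,
\end{equation}
where $h$ and $\Lambda$ are positive constants depending on $N$, $M_0$, and $T$.

Fix a small radius $r_0 \leq \min\{1,\frac14 \inj(N)\}$, depending only on $N$. For $p,q \in N$ at distance $d \leq r_0$, we identify $T_qN$ with $T_pN$ by parallel transport, and we put $V(p,q) = \exp_p^{-1} q$. In normal coordinates centered at $p$, the smooth map $V(p',q') - (q'-p')$ vanishes to third order at the origin, and the Christoffel symbols vanish there. Hence, at $(p,q)$ and for $|X|,|Y| \leq 1$,
\begin{equation} \label{V}
\bar\nabla_{(X,Y)} V = Y - X + O(d^2), \qquad \bar\nabla^2 V = O(d).
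\end{equation}

Now consider a point $(x,y,t)$. Curvatures will always be evaluated at $x$. Let $e_i$ be an orthonormal basis of $T_xM$ with $Ae_i = \lambda_i e_i$. Let $z$ be the tangential part of $v/d^2$, and $z_i = \langle z,e_i \rangle$. Then
\begin{equation} \label{pythagoras}
v = -w \nu + d^2 z, \qquad \frac{1}{d^2} = \frac{k^2}{4} + |z|^2, \qquad kw = 2 - 2d^2 |z|^2.
\end{equation}
In particular, $kd \leq 2$. Given an orthonormal basis $e_i'$ of $T_yM$, we write $D_i$ for the derivative along $(e_i,e_i')$, and we define
\[L = \partial_t - \sum_{i=1}^n \nabla^2_{(e_i,e_i'),(e_i,e_i')},\]
using the product metric on $M \times M$. On quantities that depend only on $(x,t)$, the operator $L$ agrees with $\partial_t - \Delta$.

\begin{proposition} \label{evolution}
Suppose that $k \geq 2/r_0$ and $|A| \leq \Lambda' k$ at $(x,y,t)$. Suppose also that the gradients in the variable $y$ satisfy $\nabla^y \log k = \varepsilon \, \nabla^y \log d$ at this point, where $|\varepsilon| \leq \frac12$. Then the basis $e_i'$ can be chosen so that
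\begin{equation} \label{crude}
|D \log k|^2 + |D \log d|^2 + |L \log d| = O(|z|^2+1)
\end{equation}
and
\begin{equation} \label{main}
L \log k = |A|^2 + |D \log k|^2 - 8 \sum_{i=1}^n \Big ( 1 - \frac{\lambda_i}{k} \Big ) z_i^2 + O(E),
\end{equation}
where $E = (|\varepsilon| + \frac1k) \, |z|^2 + 1$. The implied constants depend only on $N$ and $\Lambda'$.
\end{proposition}

\textbf{Proof.}
Put $\eta = |\varepsilon| \, |z| + \frac1k$. We have $0 < w \leq d \leq r_0$ and $d^2 \leq 2w\eta$. Moreover, \eqref{pythagoras} gives $d/w = 2/(kd) \leq 1 + 2|z|/k$. Therefore,
\begin{equation} \label{errors}
\eta \, |z| + \eta^2 + \frac{d}{w} = O(E).
\end{equation}

We first choose the basis. Let $R$ be the reflection of $T_{F(x,t)}N$ across $v^\perp$, so that $Re_i = e_i - 2z_i v$ and $R\nu = \nu + kv$. Our hypothesis says that $\nabla^y w = (2+\varepsilon) \, w \, \nabla^y \log d$. By \eqref{V}, every unit vector $Y \in T_yM$ satisfies
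\[\Big \langle Y,\nu + kv + \frac{\varepsilon}{2} \, kv \Big \rangle = O(d^2).\]
The reflection $R$ maps the second vector in this product to
\[\nu - \frac{\varepsilon}{2} \, kv = \Big ( 1 + \varepsilon \, \frac{w^2}{d^2} \Big ) \nu - \varepsilon w z.\]
Hence $\langle RY,\nu \rangle = O(w\eta)$. So the hyperplanes $R(T_yM)$ and $T_xM$ form an angle $O(w\eta)$, and $T_yM$ has an orthonormal basis $e_i' = Re_i + O(w\eta)$. Let $\xi_i = e_i' - e_i$. Then
\begin{equation} \label{xi}
\xi_i = -2z_i v + O(w\eta), \qquad 2 \, \langle \xi_i,e_i \rangle = -|\xi_i|^2,
\end{equation}
the second identity being exact because $|e_i'| = |e_i|$.

We next compute first derivatives. Since $D_i v = \xi_i + O(d^2)$ and $D_i \nu = \lambda_i e_i$, we obtain
\[D_i \log d = -2z_i + O(\eta), \qquad D_i \log w = -2 \Big ( 1 + \frac{\lambda_i}{k} \Big ) z_i + O(\eta),\]
and consequently
\[D_i \log k = 2 \Big ( 1 - \frac{\lambda_i}{k} \Big ) z_i + O(\eta).\]

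We turn to second derivatives. The equation $\partial_t F = \Delta F$ holds at both $x$ and $y$. So in the chain rule for $Lv$ the terms involving $\bar\nabla V$ cancel, and \eqref{V} gives $Lv = O(d)$. Using the product rule, \eqref{standard}, \eqref{xi}, and the bound $|A| \, d \leq 2\Lambda'$, we find
\begin{align*}
L(d^2) &= 2 \, \langle Lv,v \rangle - 2 \sum_i |D_i v|^2 = -2 \sum_i |\xi_i|^2 + O(d^2), \\
Lw &= -\langle Lv,\nu \rangle - \langle v,L\nu \rangle + 2 \sum_i \lambda_i \, \langle D_i v,e_i \rangle \\
&= |A|^2 \, w - \sum_i \lambda_i \, |\xi_i|^2 + O(d).
\end{align*}
By \eqref{errors} and \eqref{xi}, we have $|\xi_i|^2/d^2 = 4z_i^2 + O(E)$. Thus
\[\frac{L(d^2)}{d^2} = -8 \, |z|^2 + O(E), \qquad \frac{Lw}{w} = |A|^2 - 8 \sum_i \frac{\lambda_i}{k} \, z_i^2 + O(E).\]
Since $L \log f = Lf/f + |D \log f|^2$ for every positive function $f$, we obtain \eqref{crude} and the identity
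\[L \log k = \frac{Lw}{w} - \frac{L(d^2)}{d^2} + |D \log k|^2 + 4 \, \langle D \log k,D \log d \rangle.\]
The last term equals $-16 \sum_i (1 - \lambda_i/k) \, z_i^2 + O(E)$. This proves \eqref{main}. \\

\section{From principal curvatures to touching balls} \label{transfer}

The next result says that an upper bound for $\lambda_n$ in terms of $H$ implies nearly the same bound for $k$.

\begin{proposition} \label{key}
Suppose that $\lambda_n \leq aH + b$ on $M \times [0,T)$, where $a,b \geq 0$. Then, for every $\delta>0$,
\[k \leq (a+2\delta) \, H + C(N,M_0,T,a,b,\delta).\]
\end{proposition}

\textbf{Proof.}
Put $\kappa = a+\delta$ and $\gamma = \delta/(2\kappa)$. We will choose constants $\sigma \in (0,1)$, $K>0$, and $B \geq 1/h$, in this order. The constants denoted by $C$ or $O(\cdot)$ do not depend on these three. On the set $\{k>0\}$, we define
\[\ell = w + \frac1k, \qquad X = B \, e^{Kt} \, \ell^\sigma, \qquad \varphi = \log(\kappa + X), \qquad Z = \log \frac{k}{H} - \varphi.\]
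It suffices to show that $Z<0$. Indeed, $\ell \leq 3/k$ by \eqref{pythagoras}. So if $Z<0$ and $k \geq (a+2\delta) H$, then $X > \delta$, and hence $k \leq 3 \, (Be^{KT}/\delta)^{1/\sigma}$.

\emph{Step 1: There is a first point of contact.} Suppose that the set $\{Z \geq 0\}$ is nonempty. On this set, we have $k \geq \kappa H$ and $k \geq hB k^{-\sigma}$. It follows that
\[k \geq \sqrt{hB} \geq 1, \qquad |A| \leq \frac{\Lambda}{\kappa} \, k, \qquad \lambda_n \leq (1-2\gamma) \, k + b.\]
If $B$ is large, then on this set
\begin{equation} \label{gap}
k \geq \frac{2}{r_0}, \qquad k > \sup k(\cdot,\cdot,0), \qquad \lambda_n \leq (1-\gamma) \, k.
\end{equation}
The first inequality gives $d \leq r_0$, and the second gives $t>0$. On a compact time interval $[0,t_1]$, smoothness and embeddedness imply $k \leq \lambda_n + o(1)$ uniformly as $d \to 0$. So the third inequality bounds $d$ from below on $\{Z \geq 0, \, t \leq t_1\}$, and this set is compact. Hence there is a point with $Z \geq 0$ at which $t$ is least. At this point, $Z$ vanishes, its spatial gradient vanishes, and $LZ \geq 0$ for every choice of the basis $e_i'$. The rest of the argument takes place at this point.

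\emph{Step 2: The derivatives of the weight.} We regard $\varphi$ as a function of $\log k$, $\log d$, and $t$, with partial derivatives $\varphi_1$, $\varphi_2$, and $\varphi_t$. The function $\log \ell = \log(k^{-1} + \frac12 kd^2)$ has bounded first and second derivatives with respect to $\log k$ and $\log d$. Therefore, the first and second derivatives of $\varphi$ in these two variables are $O(\sigma)$. With $\theta = X/(\kappa+X)$, we have
\[\varphi_t = K\theta, \qquad \varphi_1 = \sigma\theta \, \frac{kw-1}{kw+1}.\]
Since $0 < kw \leq 2$, it follows from \eqref{pythagoras} that
\[\frac{kw-1}{kw+1} \geq \frac{2kw}{3} - 1 = \frac13 - \frac43 \, d^2 |z|^2.\]
As $|A| \, d \leq C$ and $|A|^2 \geq H^2/n$, we conclude that
\begin{equation} \label{sign}
\varphi_1 \, |A|^2 \geq \frac{\sigma\theta}{3n} \, H^2 - C\sigma \, |z|^2.
\end{equation}

\emph{Step 3: The contradiction.} The condition $\nabla^y Z = 0$ reads
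\[(1-\varphi_1) \, \nabla^y \log k = \varphi_2 \, \nabla^y \log d.\]
So, for $\sigma$ small, Proposition \ref{evolution} applies with $\varepsilon = O(\sigma)$ and $\Lambda' = \Lambda/\kappa$. By \eqref{main} and \eqref{gap},
\[L \log k \leq |A|^2 + |D \log k|^2 - \Big ( 8\gamma - C\sigma - \frac{C}{k} \Big ) |z|^2 + C.\]
Since $DZ=0$, we have $D \log H = D \log k - D\varphi$, and $|D\varphi| \leq C\sigma \, (|z|+1)$ by \eqref{crude}. Hence \eqref{standard} gives
\[L \log H \geq |A|^2 + |D \log k|^2 - C\sigma \, |z|^2 - C.\]
Finally, \eqref{crude} and \eqref{main} imply $L \log k = |A|^2 + O(|z|^2+1)$. So the chain rule and \eqref{sign} yield
\begin{align*}
L\varphi &= K\theta + \varphi_1 \, |A|^2 + O \big ( \sigma \, (|z|^2+1) \big ) \\
&\geq \theta \, \Big ( K + \frac{\sigma}{3n} \, H^2 \Big ) - C\sigma \, |z|^2 - C.
\end{align*}
Combining the three estimates, we obtain a constant $C_1>0$ such that
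\[0 \leq LZ \leq -\Big ( 8\gamma - C_1 \sigma - \frac{C_1}{k} \Big ) |z|^2 - \theta \, \Big ( K + \frac{\sigma}{3n} \, H^2 \Big ) + C_1.\]
We now fix $\sigma$ with $C_1 \sigma \leq 4\gamma$, and we put $K = 2C_1$. If $B$ is large, then $C_1/k \leq 4\gamma$, and it follows that
\[\theta \leq \frac12, \qquad \theta H^2 \leq \frac{3nC_1}{\sigma}.\]
The first inequality means that $X \leq \kappa$, so $k = (\kappa+X) H \leq 2\kappa H$. Since $\theta = XH/k$ and $X \geq Bk^{-\sigma} \geq B/k$, we obtain
\[\theta H^2 \geq \frac{BH^3}{k^2} \geq \frac{Bh}{4\kappa^2}.\]
For $B$ large, this contradicts the second inequality. This proves Proposition \ref{key}. \\

\section{Proof of Theorems \ref{inner} and \ref{outer}} \label{proofs}

From now on, $\nu$ is again the normal for which $\tr A = H > 0$. We use the convexity estimate in the following form.

\begin{proposition}[cf.\ G.~Huisken, C.~Sinestrari \cite{Huisken-Sinestrari}] \label{convexity}
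For every $\varepsilon>0$, we have $\lambda_1 \geq -\varepsilon H - C(N,M_0,\varepsilon,T)$ on $M \times [0,T)$.
\end{proposition}

It follows that $\lambda_n \leq H - (n-1) \lambda_1 \leq (1+n\varepsilon) H + C$. Proposition \ref{key}, applied with $\varepsilon$ in place of $\delta$, gives $\mu \leq (1+(n+2)\varepsilon) H + C$. Taking $\varepsilon = \delta/(n+2)$ proves Theorem \ref{inner}.

If we replace $\nu$ by $-\nu$, then $k$ changes sign, and the largest principal curvature becomes $-\lambda_1 \leq \varepsilon H + C$. Proposition \ref{key} now gives $\rho \leq 3\varepsilon H + C$. Taking $\varepsilon = \delta/3$ proves Theorem \ref{outer}.

\section{A proof of the convexity estimate} \label{convex}

This section is independent of Propositions \ref{evolution} and \ref{key}, and may be skipped by a reader who accepts Proposition \ref{convexity}. The integral estimate follows the scheme of \cite{Huisken1}, \cite{Huisken-Sinestrari}, with Simons' identity used as in \cite{Brendle-Huisken}, \cite{Langford}. The pointwise bound then comes from Huisken's monotonicity formula \cite{Huisken3}, used as a mean value inequality (cf.\ \cite{Ecker}).

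We may assume that $n \geq 2$. Recall that $S = A/H$ is bounded, and define
\[f = \tr e^{-\beta S} - 2n, \qquad \beta = \varepsilon^{-1} \log(2n+1).\]
We will show that $Hf_+^p \leq C$ for some $p$, where $f_+ = \max\{f,0\}$. This suffices: where $f \leq 1$ we have $\lambda_1 \geq -\varepsilon H$, and elsewhere we have $|A| \leq \Lambda H \leq C$. The positive constants $c$ and $C$ below depend on $N$, $M_0$, $\varepsilon$, and $T$. Subscripts indicate any further dependence.

\emph{Step 1: A differential inequality.} On the set $\Omega = \{f>0\}$, the eigenvalues $s_i = \lambda_i/H$ of $S$ satisfy
\begin{equation} \label{spread}
s_1 \leq -\beta^{-1} \log 2, \qquad s_n \geq 1/n.
\end{equation}
Let $G = |\nabla A|/H$, so that $|\nabla \log H| + |\nabla S| \leq CG$. In an eigenframe, the Codazzi equation $\nabla_i A_{jj} - \nabla_j A_{ij} = O(1)$ gives
\[s_j \, \nabla_i \log H = O(|\nabla S|+1) \qquad \text{for } i \neq j.\]
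Choosing $j \in \{1,n\} \setminus \{i\}$, we see that $G \leq C \, (|\nabla S|+1)$ on $\Omega$.

The Hessian of $Q \mapsto \tr e^Q$ at a symmetric matrix $Q$ with eigenvalues $q_i$ is given in an eigenframe by $Y \mapsto \sum_{i,j} Y_{ij}^2 \int_0^1 e^{sq_i+(1-s)q_j} \, ds$. It is thus uniformly positive definite on bounded sets. Hence \eqref{S} implies that, on $\Omega$,
\begin{align*}
(\partial_t - \Delta) f &\leq 2 \, \langle \nabla \log H,\nabla f \rangle - c \, |\nabla S|^2 + C \\
&\leq CG \, |\nabla f| - cG^2 + C.
\end{align*}
For $m \geq 1$ and $p \geq m+2$, let $u = H^m f_+^p$. This function is of class $C^2$. Put $P = p \, |\nabla f|/f$ on $\Omega$, and $P=0$ elsewhere. Since $f \leq C$ and $p \geq 3$, we obtain
\[(\partial_t - \Delta) u \leq u \, \Big ( C_m H^2 + C_m GP - cp \, G^2 - \frac23 P^2 \Big ) + Cp \, H^m f_+^{p-1}.\]
Where $fH^2 \geq Cp$, the last term is at most $uH^2$. Elsewhere it is at most $(Cp)^p H^{m+2-2p} \leq C_{m,p}$. Therefore,
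\begin{equation} \label{u}
(\partial_t - \Delta) u \leq u \, \Big ( C_m H^2 + (C_m - cp) \, G^2 - \frac12 P^2 \Big ) + C_{m,p}.
\end{equation}

\emph{Step 2: An integral bound.} The Gauss and Codazzi equations give Simons' identity
\[\nabla_i \nabla_i A_{jj} - \nabla_j \nabla_j A_{ii} = \lambda_i \lambda_j (\lambda_j - \lambda_i) + O(H)\]
in an eigenframe, with no summation. The only nonzero components of $W = S \otimes S^2 - S^2 \otimes S$ are $W_{iijj} = s_i s_j (s_j - s_i)$, and these are antisymmetric in $i$ and $j$. By \eqref{spread},
\[\langle W,\nabla^2 A \rangle = \frac12 \, H^3 \, |W|^2 + O(H) \geq cH^3 - CH\]
on $\Omega$. We multiply by $u/H$ and integrate by parts. Since $|\nabla(uW/H)| \leq C_m \, (G+P) \, u/H$, this gives
\[\int_{M_t} u H^2 \leq C_m \int_{M_t} u \, (G^2 + GP + 1).\]
We insert this into the integral of \eqref{u}, and absorb the term $GP$ by Young's inequality. Since the area element is decreasing, we obtain
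\[\frac{d}{dt} \int_{M_t} u \leq \int_{M_t} u \, \big ( C_m + (C_m - cp) \, G^2 \big ) + C_{m,p} \, |M_0|.\]
Consequently, for each $m \geq 1$ there is a number $p(m)$ such that
\begin{equation} \label{Lp}
\sup_{t \in [0,T)} \int_{M_t} H^m f_+^p \leq C_{m,p} \qquad \text{for all } p \geq p(m).
\end{equation}

\emph{Step 3: A pointwise bound.} Fix a large $p$, and put $U = 1 + Hf_+^p$. By \eqref{u} with $m=1$, and by \eqref{Lp} with $m=1$ and $m=3n+3$, we have
\[(\partial_t - \Delta) U \leq g := C \, (H^3 f_+^p + 1), \qquad \int_{M_t} (U + g^{n+1}) \leq C.\]
Fix $x_0 \in M$ and $t_0 \in (0,T)$. Let $\tau = t_0 - t$, let $r$ be the distance in $N$ from $F(x_0,t_0)$, and define
\[\Gamma = \chi(r)^2 \, (4\pi\tau)^{-n/2} \, e^{-r^2/4\tau}.\]
Here $0 \leq \chi \leq 1$ is a smooth cutoff function which equals $1$ for $r \leq r_0/2$ and $0$ for $r \geq r_0$. Denote by $\Gamma_t$ the time derivative at a fixed point of $N$. Along the flow,
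\begin{align*}
(\partial_t + \Delta - H^2) \Gamma &= \Gamma_t + \tr_{TM} \bar\nabla^2 \Gamma - 2H \, \bar\nabla_\nu \Gamma - H^2 \Gamma \\
&\leq \Gamma_t + \tr_{TM} \bar\nabla^2 \Gamma + 4 \, (\bar\nabla_\nu \sqrt{\Gamma})^2.
\end{align*}
The right hand side is bounded for $r \geq r_0/2$. For $r \leq r_0/2$ it equals $O(r^2/\tau) \, \Gamma$, because $\tr_{TM} \bar\nabla^2 (r^2/2) = n + O(r^2)$. Moreover, $r^2 \Gamma/\tau$ is bounded where $r^2 \geq \tau^{1/2}$. Hence
\[(\partial_t + \Delta - H^2) \Gamma \leq C \tau^{-1/2} \, \Gamma + C.\]
We also have $g \, \Gamma \leq \tau^{-1/2} \, \Gamma + g^{n+1}$, since $\Gamma \leq \tau^{-n/2} \leq g^n$ wherever $g \geq \tau^{-1/2}$. So the function $I(t) = \int_{M_t} U \, \Gamma$ satisfies
\[I'(t) \leq \int_{M_t} \big ( g \, \Gamma + U \, (\partial_t + \Delta - H^2) \Gamma \big ) \leq C \tau^{-1/2} \, I(t) + C.\]
As $M_0$ is smooth and compact, $I(0)$ is bounded independently of $x_0$ and $t_0$. Since $\tau^{-1/2}$ is integrable, Gronwall's inequality gives $U(x_0,t_0) = \lim_{t \to t_0} I(t) \leq C$. This proves Proposition \ref{convexity}.

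\section{Concluding remarks}

1. Proposition \ref{key} does not depend on the convexity estimate. With $a = \Lambda$ and $b=0$, it gives the Riemannian form of Andrews' noncollapsing estimate. For curves we have $\lambda_1 = H$, and both theorems follow from Sections \ref{chord} and \ref{transfer} alone.

2. Any better bound for $\lambda_n$ passes to $\mu$ in the same way. For example, Langford \cite{Langford} proved that $\lambda_n \leq (\frac{1}{n-m}+\varepsilon) H + C_\varepsilon$ for strictly $(m+1)$-convex flows in Euclidean space. Proposition \ref{key} turns this into his corresponding bound for $\mu$, without a second iteration.

3. Like \cite{Brendle2}, this paper concerns smooth flows. The blow-up method of \cite{Haslhofer-Kleiner2}, \cite{Haslhofer-Hershkovits} also covers the level set flow past singularities, which we do not address.

\end{document}
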